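\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\Min}[1]{{\rm Min}(#1)}
\newcommand{\mint}{\otimes_{\min}}
\newcommand{\projt}{\mathbin{\widehat{\otimes}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hilbertian spaces with the OAP but not the CBAP]{Hilbertian Operator Spaces which have the OAP but not the CBAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

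\begin{abstract}
By a theorem of Grothendieck, a reflexive Banach space with the approximation property has the metric approximation property. We show that this theorem fails for operator spaces. There is a subspace of the CAR algebra, isometric to $\ell^2$, which has the operator approximation property but not the completely bounded approximation property. Every number $\lambda\geq 1$ occurs as the approximation constant of a subspace of the CAR algebra isometric to $\ell^2$. We also prove that Grothendieck's theorem holds for all reflexive subspaces of a given $C^*$-algebra if and only if the algebra is of type I.
\end{abstract}

\maketitle

\section{Introduction}

The approximation property and its metric version were first studied systematically by Grothendieck \cite{Gr}. One of his main results is that the two properties coincide for reflexive spaces and for separable dual spaces. More generally, they coincide for dual spaces with the Radon-Nikod\'ym property (RNP), see \cite[Chapter VIII]{DU}. Some hypothesis is needed here. Figiel and Johnson \cite{FJ} found a Banach space with the approximation property and without the bounded approximation property, and a recent preprint of Ma \cite{Ma} gives a dual space of this kind.

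Effros and Ruan \cite{ER1} carried Grothendieck's theory over to operator spaces. There the three properties become the operator approximation property (OAP), the completely bounded approximation property (CBAP) and the completely contractive approximation property (CCAP). The OAP does not imply the CBAP, even for $C^*$-algebras \cite{HK}. This leaves the problem of whether Grothendieck's theorem itself carries over: {\em does every reflexive operator space with the OAP have the CCAP, or at least the CBAP?} Positive results are known for non-commutative $L^p$-spaces, $1<p<\infty$. Junge and Ruan \cite{JR} showed that $L^p(VN(G))$ has the OAP if the discrete group $G$ has the approximation property, and they improved this to the CCAP when $VN(G)$ has the QWEP. Lafforgue and de la Salle \cite[Section 3]{LS} adapted Grothendieck's argument to the Schatten classes. On the negative side, Arias \cite{Ar} and Oikhberg and Ricard \cite{OR} constructed Hilbertian operator spaces without the OAP. Very recently Guillot and Cutrona \cite{GC} obtained one with the CCAP and no completely bounded basis. None of these examples separates the three approximation properties, and as far as we know the problem has remained open.

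In this paper we solve it in the negative, under the strongest possible assumption on the underlying Banach space. We construct an operator space isometric to $\ell^2$ which has the OAP, and even the strong OAP, but not the CBAP (Theorem \ref{main}). For each $\lambda\geq1$ we also construct one which has the CBAP with best constant exactly $\lambda$ (Theorem \ref{values}). The examples are explicit subspaces of the CAR algebra, so they are exact. In the last section we show that the CAR algebra is the only obstruction. Namely, the reflexive subspaces of a $C^*$-algebra all satisfy Grothendieck's theorem precisely when the algebra is of type I (Theorem \ref{typeI}). The classical theorem for reflexive spaces is the case of a commutative algebra.

Several ingredients of the proofs come from earlier work. The use of a telescoping sequence of normalized traces is due to Enflo \cite{En}. Our way of arranging the same vectors into matrices in several incompatible patterns is related to the partitions of Szankowski \cite{Sz}, which Arias \cite{Ar} brought into operator space theory. Maps which are small in norm but large in cb-norm were used to design Hilbertian operator spaces in \cite{OR}, and the final direct sum is as in \cite{FJ}. The main new point is to place these maps in different factors of an infinite tensor product. At high matrix levels their contributions then add up as in $\ell^1$, while at the first level they are invisible. The positive result follows Grothendieck's scheme of proving that integral maps are nuclear, as does \cite{LS}; see \cite{EJR} for these classes of maps.

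Our reference for operator spaces is \cite{ER2}. Scalars are complex, subspaces are closed, and finite rank maps are bounded. We write $\mint$ and $\projt$ for the completed minimal and operator space projective tensor products, and we identify $M_d(X)$ with $M_d\otimes X$. The space $X^*\mint Y$ is the closure of the finite rank maps in $CB(X,Y)$. For a Banach space $E$, the norm of $x\in M_d(\Min{E})$ is the supremum of $\norm{(\id\otimes f)(x)}$ over the unit ball of $E^*$. Every contraction from an operator space into $\Min{E}$ is a complete contraction.

An operator space $X$ has the {\em OAP} if for each $z\in K(\ell^2)\mint X$ and each $\epsilon>0$ there is a finite rank map $T$ on $X$ with $\norm{(\id\otimes T)(z)-z}<\epsilon$. It has the {\em strong OAP} if the same is true with an arbitrary operator space in place of $K(\ell^2)$. We let $\Lambda(X)\in[1,\infty]$ be the infimum of the numbers $C\geq 1$ for which there is a net of finite rank maps on $X$, of cb-norm at most $C$, converging pointwise to the identity. Then $X$ has the {\em CBAP} if $\Lambda(X)<\infty$, and the {\em CCAP} if $\Lambda(X)=1$. If a net $T_i$ is bounded in $CB(X)$ and converges pointwise to $T$, then $\id\otimes T_i\to\id\otimes T$ pointwise on $Z\mint X$ for every $Z$. In particular the CBAP implies the strong OAP.

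We denote by $e_0,e_1$ the standard basis of $\C^2$, by $e_{ab}$ the matrix units of $M_2$, and by $\F=M_2\otimes M_2\otimes\cdots$ the CAR algebra. The diagonal of $\F$ is the algebra of continuous functions on the Cantor set, so $\Min{E}$ embeds completely isometrically in $\F$ when $E$ is separable. The projections $e_{11}^{\otimes n}\otimes e_{00}$ are mutually orthogonal and their corners are isomorphic to $\F$. Hence $\F$ contains $c_0(\F)$, the $c_0$-sum of countably many copies of itself.

\section{Hilbertian spaces without the CCAP}

Fix an integer $m\geq1$. Let $H_k=(\C^2)^{\otimes k}$, with orthonormal basis $e_s=e_{s_1}\otimes\cdots\otimes e_{s_k}$, $s\in\{0,1\}^k$, and form the Hilbert space
\[
\HH=\bigoplus_{k\geq m}H_k .
\]
Let $E_k$ be the orthogonal projection of $\HH$ onto $H_k$, and let $P_K=E_m+\cdots+E_K$.

Throughout this section $g$ and $h$ denote integers which are at least $3m$. We call $k(g)=\lfloor g/3\rfloor$ the {\em level} of $g$, so that there are three indices at each level. Put
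\[
a_g=2^{-k(g)/4},\qquad w_g=\cos(2\pi g/3)\,e_0+\sin(2\pi g/3)\,e_1 .
\]
With $k=k(g)$, let $V_g:H_k\to H_{k+1}$ be the isometry $V_gv=v\otimes w_g$. The three vectors $w_g$ of one level form an equilateral triangle centered at $0$, and therefore
\begin{equation}\label{triangle}
\sum_{k(g)=k}V_g=0,\qquad \sum_{k(g)=k}V_gV_g^*=\tfrac32 I .
\end{equation}
Also $V_h^*V_g=-\frac12I$ if $g\neq h$ have the same level. Define $J_g:H_k\to\HH$ and $D_g:\HH\to H_k$ by
\[
J_gv=v+V_gv,\qquad D_gx=E_kx-V_g^*E_{k+1}x .
\]
Both have norm $\sqrt2$. The following compositions are immediate from the definitions.
\begin{equation}\label{table}
\begin{array}{l|c|c}
 & E_{k(h)}J_g & D_hJ_g\\ \hline
h=g & I & 0\\
h\neq g,\ k(h)=k(g) & I & \frac32 I\\
k(h)=k(g)+1 & V_g & V_g\\
k(h)=k(g)-1 & 0 & -V_h^*\\
\abs{k(h)-k(g)}\geq2 & 0 & 0
\end{array}
\end{equation}

Next we arrange the vectors of $H_k$ into matrices, in a pattern which depends on $g$. For $i\geq1$ let $f^g_i:\C^2\to M_2$ be the linear map given by
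\[
f^g_i(e_a)=e_{a0}\ \text{ if } i\equiv g \pmod 6,\qquad f^g_i(e_a)=e_{0a}\ \text{ otherwise}.
\]
Thus $f^g_i$ writes a vector as a column in the first case and as a row in the second. Let $F_g=M_2^{\otimes(k+1)}$, where $k=k(g)$, and define a linear map $u_g:H_k\to F_g$ by
\[
u_g(e_s)=e_{01}\otimes f^g_1(e_{s_1})\otimes\cdots\otimes f^g_k(e_{s_k}).
\]
The $u_g(e_s)$ are distinct off-diagonal matrix units. So $u_g$ takes its values in the matrices of trace zero. It is a contraction, because the operator norm is at most the Hilbert-Schmidt norm.

We identify $\bigotimes_{g\geq 3m}F_g$ with $\F$, and regard each $F_g$ as a unital subalgebra of it. Define maps from $\HH$ into $\F$ by
\[
\beta_g=a_g\,u_gE_{k(g)},\qquad \alpha_g=a_g\,u_gD_g,\qquad \alpha=\sum_g\alpha_g .
\]
Put $\delta_m=720\cdot2^{-m/6}$. Since $\sum_{j\geq m}2^{-j/6}\leq10\cdot2^{-m/6}$, we have
\begin{equation}\label{delta}
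\sqrt2\sum_ga_g\leq\delta_m\qquad\text{and}\qquad 72\sum_{j\geq m}2^{-j/6}\leq\delta_m .
\end{equation}
In particular the series for $\alpha$ converges in norm, and $\norm{\alpha}\leq\delta_m$.

\begin{defn}\label{space}
A pair $(m,t)$, with $t>0$, is {\em admissible} if $\delta_m\leq\frac12$ and $t\delta_m\leq1$. For such a pair, $X_{m,t}$ is the space $\HH$ with the matrix norms
\[
\norm{x}=\max\Big\{\norm{x}_{M_d(\Min{\HH})},\ \sup_g\norm{(\id\otimes\beta_g)(x)},\ t\norm{(\id\otimes\alpha)(x)}\Big\},\qquad x\in M_d\otimes\HH .
\]
\end{defn}

{\bf Remarks.} 1) \ For each $t>0$, the pair $(m,t)$ is admissible for all large $m$.

2) \ We have $\norm{\beta_g}\leq a_g\leq1$ and $t\norm{\alpha}\leq1$. So for $d=1$ the norm above is the Hilbert norm, and $X_{m,t}$ is isometric to $\ell^2$.

3) \ Let $\kappa:\Min{\HH}\to\F$ be a complete isometry. Since $\norm{\beta_g}\to0$, the map $x\mapsto(\kappa(x),t\alpha(x),(\beta_g(x))_g)$ takes values in $c_0(\F)$. Hence $X_{m,t}$ is an operator space, and it embeds completely isometrically in $\F$.

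\begin{prop}\label{upper}
If $(m,t)$ is admissible, then $\norm{P_K}_{cb}\leq1+3t$ on $X_{m,t}$ for all $K\geq m$.
\end{prop}
\begin{proof}
The projection $P_K$ is completely contractive on $\Min{\HH}$, and $\beta_gP_K$ is either $\beta_g$ or $0$. The map $\alpha_gP_K$ equals $\alpha_g$ if $k(g)<K$, equals $\beta_g$ if $k(g)=K$, and vanishes if $k(g)>K$. Let $\mathbb{E}$ be the trace preserving conditional expectation of $\F$ onto $\bigotimes_{k(g)<K}F_g$. Since the values of $u_g$ have trace zero, $\mathbb{E}\alpha=\sum_{k(g)<K}\alpha_g$. Thus
\[
t\alpha P_K=\mathbb{E}\circ(t\alpha)+t\sum_{k(g)=K}\beta_g .
\]
The maps $t\alpha$ and $\beta_g$ are completely contractive on $X_{m,t}$, so the right side has cb-norm at most $1+3t$.
\end{proof}

We need two lemmas for the lower estimate. For a linear map $L:H_{k(g)}\to H_{k(h)}$ put
\[
W_{g,h}(L)=\sum_{s\in\{0,1\}^{k(g)}}u_g(e_s)\otimes u_h(Le_s)\ \in\ F_g\otimes F_h\subset\F\mint\F .
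\]

\begin{lemma}\label{cross}
We have $a_g^2\norm{W_{g,g}(I)}=1$ for every $g$. Moreover,
\[
\sum_{g\neq h}a_ga_h\norm{W_{g,h}(E_{k(h)}J_g)}\leq\delta_m\qquad\text{and}\qquad
\sum_{g\neq h}a_ga_h\norm{W_{g,h}(D_hJ_g)}\leq\delta_m ,
\]
where the sums run over ordered pairs.
\end{lemma}
\begin{proof}
Suppose that $\abs{k(g)-k(h)}\leq1$, and let $j$ be the smaller of the two levels. Let $L$ be $I$, $V_g$ or $V_h^*$, according as $k(h)-k(g)$ is $0$, $1$ or $-1$. After a permutation of the tensor factors,
\begin{gather*}
W_{g,h}(L)=(e_{01}\otimes e_{01})\otimes y_1\otimes\cdots\otimes y_j\otimes r,\\
y_i=f^g_i(e_0)\otimes f^h_i(e_0)+f^g_i(e_1)\otimes f^h_i(e_1).
\end{gather*}
Here $r$ is the scalar $1$, the matrix $f^h_{j+1}(w_g)$ or the matrix $f^g_{j+1}(w_h)$, respectively. In each case $\norm{r}=1$. If $f^g_i=f^h_i$, then $y_i$ is a single column or row with two entries equal to $1$, so $\norm{y_i}=\sqrt2$. Otherwise $y_i$ is $\sum_ae_{a0}\otimes e_{0a}$ or its adjoint. This is a partial isometry, so $\norm{y_i}=1$. For $g=h$ we obtain $\norm{W_{g,g}(I)}=2^{k(g)/2}$, which is the first assertion.

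Now let $g\neq h$. Then $0<\abs{g-h}\leq5$, so $g$ and $h$ are not congruent modulo $6$. Hence $f^g_i\neq f^h_i$ whenever $i$ is congruent to $g$ or to $h$, and this happens for at least $2\lfloor j/6\rfloor$ values of $i\leq j$. Since $a_ga_h\leq2^{-j/2}$,
\[
a_ga_h\norm{W_{g,h}(L)}\leq2^{-j/2}\,2^{j/2-\lfloor j/6\rfloor}\leq2\cdot2^{-j/6}.
\]
By (\ref{table}), the pair $(g,h)$ therefore contributes at most $3\cdot2^{-j/6}$ to either sum. Pairs whose levels differ by more than $1$ contribute nothing. For a given $j$ there are $6$ ordered pairs of distinct indices of level $j$, and $18$ ordered pairs with one index of level $j$ and one of level $j+1$. So both sums are at most $72\sum_{j\geq m}2^{-j/6}\leq\delta_m$.
\end{proof}

\begin{lemma}\label{state}
There is a state $\psi$ on $\F\mint\F$ such that, for all $g$, $h$ and $L$,
\[
\psi(W_{g,h}(L))=\begin{cases}2^{-k(g)/2-1}\Tr L&\text{if } g=h,\\ 0&\text{if } g\neq h.\end{cases}
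\]
\end{lemma}
\begin{proof}
Fix $g$ and let $k=k(g)$. We pair the corresponding factors in the two copies of $F_g$, so that $F_g\otimes F_g$ acts on $(\C^2\otimes\C^2)^{\otimes(k+1)}$. Let $\gamma=2^{-1/2}(e_0\otimes e_0+e_1\otimes e_1)$. For $1\leq i\leq k$, let $(\xi_i,\eta_i)$ be $(e_0\otimes e_0,\gamma)$ if $i\equiv g\pmod6$, and $(\gamma,e_0\otimes e_0)$ otherwise. In both cases
\[
\ip{(f^g_i(e_a)\otimes f^g_i(e_b))\xi_i}{\eta_i}=2^{-1/2}\ip{e_a}{e_b}.
\]
Let $\psi_g$ be the vector state on $F_g\otimes F_g$ given by the unit vector
\[
\zeta=2^{-1/2}\big((e_1\otimes e_1)\otimes\xi_1\otimes\cdots\otimes\xi_k+(e_0\otimes e_0)\otimes\eta_1\otimes\cdots\otimes\eta_k\big).
\]
The operator $e_{01}\otimes e_{01}$ sends $e_1\otimes e_1$ to $e_0\otimes e_0$, and it annihilates $e_0\otimes e_0$. Hence
\[
\psi_g(u_g(e_s)\otimes u_g(e_{s'}))=2^{-k/2-1}\ip{e_s}{e_{s'}}.
\]
On the other hand, $e_{01}\otimes1$ and $1\otimes e_{01}$ map the span of $e_0\otimes e_0$ and $e_1\otimes e_1$ into its orthogonal complement. Hence $\psi_g(u_g(e_s)\otimes1)=\psi_g(1\otimes u_g(e_s))=0$. It follows that the product state $\psi=\bigotimes_g\psi_g$ on $\F\mint\F=\bigotimes_g(F_g\otimes F_g)$ has both of the required properties.
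\end{proof}

For a bounded operator $T$ on $\HH$, let $\tau_k(T)=2^{-k}\Tr(TE_k)$ be the normalized trace of its compression to $H_k$.

\begin{thm}\label{variation}
If $(m,t)$ is admissible, then every completely bounded map $T$ on $X_{m,t}$ satisfies
\[
t\sum_{k\geq m}\abs{\tau_k(T)-\tau_{k+1}(T)}\leq\norm{T}_{cb}.
\]
\end{thm}
\begin{proof}
Fix $K\geq m$ and scalars $c_m,\dots,c_K$ of modulus one. The algebra $\bigotimes_{k(g)\leq K}F_g$ is a full matrix algebra $M_d$. Consider
\[
z=\sum_{k(g)\leq K}c_{k(g)}\,a_g\sum_{s\in\{0,1\}^{k(g)}}u_g(e_s)\otimes J_ge_s\ \in\ M_d\otimes\HH .
\]
We first show that $\norm{z}\leq\frac32$ in $M_d(X_{m,t})$. If $f$ is in the unit ball of $\HH^*$, then $\sum_sf(J_ge_s)e_s$ has norm at most $\sqrt2$. Since $u_g$ is a contraction, (\ref{delta}) gives
\[
\norm{z}_{M_d(\Min{\HH})}\leq\sqrt2\sum_ga_g\leq\delta_m .
\]
Next, for every $h$,
\begin{align*}
(\id\otimes\beta_h)(z)&=\sum_{k(g)\leq K}c_{k(g)}\,a_ga_h\,W_{g,h}(E_{k(h)}J_g),\\
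(\id\otimes\alpha_h)(z)&=\sum_{k(g)\leq K}c_{k(g)}\,a_ga_h\,W_{g,h}(D_hJ_g).
\end{align*}
By Lemma \ref{cross}, $\norm{(\id\otimes\beta_h)(z)}\leq1+\delta_m\leq\frac32$. Since $D_gJ_g=0$, the same lemma gives $t\norm{(\id\otimes\alpha)(z)}\leq t\delta_m\leq1$. So $\norm{z}\leq\frac32$. With $\psi$ as in Lemma \ref{state}, it follows that
\begin{equation}\label{test}
t\abs{\psi\big((\id\otimes\alpha T)(z)\big)}\leq\norm{(\id\otimes T)(z)}\leq\tfrac32\norm{T}_{cb}.
\end{equation}

We now compute the left side. We have
\[
(\id\otimes\alpha T)(z)=\sum_{k(g)\leq K}\ \sum_hc_{k(g)}\,a_ga_h\,W_{g,h}(D_hTJ_g),
\]
where the series converges in norm. By Lemma \ref{state} only the terms with $h=g$ contribute to $\psi$, and so
\[
\psi\big((\id\otimes\alpha T)(z)\big)=\sum_{k=m}^Kc_k\,2^{-k-1}\sum_{k(g)=k}\Tr(TJ_gD_g).
\]
If $k(g)=k$, then $J_gD_g=E_k+V_gE_k-V_g^*E_{k+1}-V_gV_g^*E_{k+1}$. By (\ref{triangle}), the sum of the three operators $J_gD_g$ of level $k$ is $3E_k-\frac32E_{k+1}$. Therefore
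\[
\psi\big((\id\otimes\alpha T)(z)\big)=\tfrac32\sum_{k=m}^Kc_k\big(\tau_k(T)-\tau_{k+1}(T)\big).
\]
We choose the $c_k$ so that all the terms are non-negative, substitute in (\ref{test}), and let $K\to\infty$.
\end{proof}

\begin{coro}\label{bounds}
If $(m,t)$ is admissible, then $t\leq\Lambda(X_{m,t})\leq1+3t$. In particular, for $t>1$ the space $X_{m,t}$ has the CBAP but not the CCAP.
\end{coro}
\begin{proof}
The projections $P_K$ have finite rank and converge pointwise to the identity, so the upper bound follows from Proposition \ref{upper}. If $T$ is compact, then $\abs{\tau_k(T)}\leq\norm{TE_k}\to0$. If $T$ is also completely bounded, Theorem \ref{variation} then gives $t\abs{\tau_m(T)}\leq\norm{T}_{cb}$. Finally, if $T_i\to I$ pointwise, then $\tau_m(T_i)\to1$, because $H_m$ is finite dimensional. This proves the lower bound.
\end{proof}

{\bf Remark.} The sequence $(\tau_k(P_K)-\tau_{k+1}(P_K))_k$ is the $K$th unit vector. So for all finitely supported scalar sequences $(b_K)$,
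\[
t\sum_K\abs{b_K}\leq\Big\|\sum_Kb_KP_K\Big\|_{cb}\leq(1+3t)\sum_K\abs{b_K}.
\]
Thus the $P_K$ span a copy of $\ell^1$ in $X_{m,t}^*\mint X_{m,t}$, although both factors are Hilbert spaces. This is why the cb-norms cannot be brought down to $1$ by taking convex combinations when $t>1$.

\section{Hilbertian spaces with prescribed approximation constant}

In this section we show that $\Lambda$ takes every value in $[1,\infty]$ on the Hilbertian operator spaces with the OAP. We begin with the finite values.

\begin{thm}\label{values}
For every $1\leq\lambda<\infty$ there is a subspace $X$ of the CAR algebra which is isometric to $\ell^2$ and has $\Lambda(X)=\lambda$.
\end{thm}
\begin{proof}
For $\lambda=1$ take $\Min{\ell^2}$. Let $\lambda>1$, and choose $m$ so that $(m,\lambda)$ is admissible. Then $(m,t)$ is admissible for $0<t\leq\lambda$. If $0<t'\leq t\leq\lambda$, the identity map $X_{m,t}\to X_{m,t'}$ is a complete contraction, and its inverse has cb-norm at most $t/t'$. Hence
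\[
\frac{t'}{t}\leq\frac{\Lambda(X_{m,t})}{\Lambda(X_{m,t'})}\leq\frac{t}{t'},
\]
and the function $t\mapsto\Lambda(X_{m,t})$ is continuous on $(0,\lambda]$. By Corollary \ref{bounds} it tends to $1$ as $t\to0$, and it is at least $\lambda$ at $t=\lambda$. So it takes the value $\lambda$.
\end{proof}

\begin{thm}\label{main}
There is a subspace $X$ of the CAR algebra which is isometric to $\ell^2$, has the strong OAP, and does not have the CBAP.
\end{thm}
\begin{proof}
For each $n\geq1$ choose $m_n$ so that $(m_n,n)$ is admissible, and let $X_n=X_{m_n,n}$. Let $X$ be the Hilbert space direct sum of the $X_n$, with coordinate maps $q_n:X\to X_n$ and inclusions $\iota_n:X_n\to X$. We give $X$ the matrix norms
\[
\norm{x}=\max\Big\{\norm{x}_{M_d(\Min{X})},\ \sup_n\norm{(\id\otimes q_n)(x)}_{M_d(X_n)}\Big\},\qquad x\in M_d\otimes X .
\]
For $d=1$ this is the Hilbert norm. The space $\Min{X}$ and all the $X_n$ embed completely isometrically in $\F$, and $\norm{q_nx}\to0$ for each $x\in X$. So $X$ embeds completely isometrically in $c_0(\F)\subset\F$.

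The maps $q_n$ and $\iota_n$ are complete contractions, and $q_n\iota_n$ is the identity of $X_n$. By Corollary \ref{bounds}, $\Lambda(X)\geq\Lambda(X_n)\geq n$ for all $n$. Hence $X$ does not have the CBAP.

For $N\geq1$ and $K\geq\max\{m_1,\dots,m_N\}$, consider the orthogonal projections
\[
R_N=\sum_{n\leq N}\iota_nq_n,\qquad S_{N,K}=\sum_{n\leq N}\iota_nP_Kq_n ,
\]
where $P_K$ in the $n$th term acts on $X_n$. The $R_N$ are complete contractions which converge pointwise to the identity. The $S_{N,K}$ have finite rank, and $\norm{S_{N,K}}_{cb}\leq1+3N$ by Proposition \ref{upper}. For fixed $N$ they converge pointwise to $R_N$ as $K\to\infty$. Now let $Z$ be an operator space, $z\in Z\mint X$ and $\epsilon>0$. We may first choose $N$ with $\norm{(\id\otimes R_N)(z)-z}<\epsilon/2$, and then $K$ with $\norm{(\id\otimes(S_{N,K}-R_N))(z)}<\epsilon/2$. So $X$ has the strong OAP.
\end{proof}

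{\bf Remarks.} 1) \ The proof of the lower bound in Corollary \ref{bounds} applies to compact maps. So the identity of the space in Theorem \ref{main} is not even the pointwise limit of a net of compact maps which is bounded in cb-norm.

2) \ A reflexive operator space is the dual of its dual. So Theorem \ref{main} also disproves the operator space version of Grothendieck's theorem for separable dual spaces.

\section{Subspaces of type I $C^*$-algebras}

We now turn to the positive side of the problem. A $C^*$-algebra $A$ is {\em of type I} if $\pi(A)''$ is a type I von Neumann algebra for every nondegenerate representation $\pi$ of $A$. We will use two known theorems. The first is due to Effros and Ruan \cite{ER1}; see also \cite[Section 11.2]{ER2}. The second is due to Glimm \cite{Gl} and, without separability, to Sakai \cite{Sa}; see also \cite[Sections 6.7 and 6.8]{Pe}.

\begin{thm}\label{ERthm}
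An operator space $V$ has the OAP if and only if the canonical map $V\projt V^*\to V\mint V^*$ is one-to-one.
\end{thm}

\begin{thm}\label{Glimm}
A $C^*$-algebra which is not of type I contains a $C^*$-subalgebra having the CAR algebra as a quotient.
\end{thm}

Since both tensor products are symmetric, Theorem \ref{ERthm} shows that a reflexive operator space has the OAP if and only if its dual does.

Below, the RNP is the usual property of the underlying Banach space. If $E$ has the RNP and $\mu$ is a finite measure, then every bounded operator $L^1(\mu)\to E$ is given by integration against a bounded strongly measurable function. Reflexive spaces have the RNP. For these facts see \cite[Chapter III]{DU}. They lead to the following form of Egorov's theorem.

\begin{lemma}\label{egorov}
Let $M\subset B(H)$ be a type I von Neumann algebra, let $X$ be an operator space whose dual has the RNP, and let $\theta:X\to M$ be a complete contraction. Given $\xi,\eta\in H$ and $\epsilon>0$, there are a projection $p\in M$, a finite dimensional $C^*$-subalgebra $\mathcal{D}$ of $pMp$, and a complete contraction $\sigma:X\to\mathcal{D}$ such that
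\begin{enumerate}
\item[(i)] $pMp$ is a finite direct sum of matrix algebras over commutative $C^*$-algebras,
\item[(ii)] $\norm{\xi-p\xi}<\epsilon$ and $\norm{\eta-p\eta}<\epsilon$,
\item[(iii)] $\norm{p\,\theta(\cdot)\,p-\sigma}_{cb}\leq\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega(a)=\ip{a\xi}{\xi}+\ip{a\eta}{\eta}$ for $a\in M$. The algebra $M$ is a direct sum of algebras $Z_i\,\overline{\otimes}\,B(K_i)$ with $Z_i$ commutative (see \cite[Section V.1]{Ta}). We keep finitely many summands, and compress each $B(K_i)$ by a finite rank projection. Since $\omega$ is normal, this yields a projection $q\in M$ with
\[
\omega(1-q)<\epsilon^2/2,\qquad qMq=N_1\oplus\cdots\oplus N_r,\qquad N_i\cong M_{n_i}(Z_i).
\]

Fix $i$. Let $z_i$ be the support of the restriction of $\omega$ to the center of $N_i$, so that $\omega(1_{N_i}-z_i)=0$. We may identify $N_iz_i$ with $M_{n_i}(L^\infty(\Omega,\mu))$, where $\mu$ is a finite measure and $\omega$ is integration against $\mu$ on the center. The entries of the map $x\mapsto z_i\theta(x)z_i$ are bounded operators $X\to L^\infty(\mu)$, and they correspond to bounded operators $L^1(\mu)\to X^*$. By the RNP there is a bounded strongly measurable function
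\[
G:\Omega\to M_{n_i}(X^*)=CB(X,M_{n_i})
\]
such that, for each $x\in X$, the element $z_i\theta(x)z_i$ is the function $G(\cdot)(x)$.

Since $G$ is essentially separably valued, we can find finitely many disjoint measurable sets $\Omega_1,\dots,\Omega_l$ of positive measure, such that each $G(\Omega_j)$ has diameter at most $\epsilon$ in the cb-norm, and $\mu(\Omega\setminus\bigcup_j\Omega_j)<\epsilon^2/(2r)$. If $z_i=0$ we take $l=0$. Let $G_j$ be the average of $G$ over $\Omega_j$. It is the composition of $z_i\theta(\cdot)z_i$ with a unital completely positive map, so $\norm{G_j}_{cb}\leq1$. Also $\norm{G-G_j}_{cb}\leq\epsilon$ at each point of $\Omega_j$. Put
\[
p_i=\sum_j1_{\Omega_j},\qquad\sigma_i(x)=\sum_jG_j(x)\,1_{\Omega_j}.
\]
Then $p_i$ is a central projection of $N_i$. The map $\sigma_i$ is a complete contraction into the finite dimensional subalgebra $\bigoplus_jM_{n_i}1_{\Omega_j}$ of $N_ip_i$, and $\norm{p_i\theta(\cdot)p_i-\sigma_i}_{cb}\leq\epsilon$.

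Now let $p=\sum_ip_i$ and $\sigma=\bigoplus_i\sigma_i$. Then $pMp=\bigoplus_iN_ip_i$, which gives (i) and (iii). Since $\omega(1-p)<\epsilon^2$, we also have (ii).
\end{proof}

For operator spaces $X$ and $Y$, let
\[
\Phi_{X,Y}:X^*\projt Y^*\to(X\mint Y)^*
\]
be the canonical contraction, which sends $x^*\otimes y^*$ to the product functional. A contraction is a {\em metric surjection} if it maps the open unit ball onto the open unit ball.

\begin{prop}\label{nuclear}
Let $X$ be a subspace of a type I $C^*$-algebra, and suppose that $X^*$ has the RNP. Then $\Phi_{X,Y}$ is a metric surjection for every operator space $Y$.
\end{prop}
\begin{proof}
By the iteration in the proof of the open mapping theorem, it is enough to show that the image of the closed unit ball is norm dense in the closed unit ball. Let $X\subset A$ and $Y\subset B$, where $A$ and $B$ are $C^*$-algebras and $A$ is of type I. Let $\phi\in(X\mint Y)^*$ with $\norm{\phi}\leq1$, and extend it to $A\mint B$ with the same norm. Then $\phi=\ip{\Pi(\cdot)\xi}{\eta}$ for a nondegenerate representation $\Pi$ of $A\mint B$ and vectors $\xi,\eta$ of norm at most one. We have $\Pi(a\otimes b)=\pi(a)\rho(b)$ for commuting nondegenerate representations $\pi$ and $\rho$.

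Let $\epsilon>0$. Apply Lemma \ref{egorov} to $M=\pi(A)''$ and $\theta=\pi|_X$, to obtain $p$, $\mathcal{D}$ and $\sigma$. The algebra $pMp$ commutes with $\rho(B)$, and it is nuclear by part (i) of the lemma. So the formula
\[
\chi(c\otimes b)=\ip{c\rho(b)\xi}{\eta}
\]
defines a functional of norm at most one on $pMp\mint B$. On $X\mint Y$ we have
\[
\chi\circ(p\,\theta(\cdot)\,p\otimes\id)=\ip{\Pi(\cdot)p\xi}{p\eta}.
\]
By parts (ii) and (iii) of the lemma, it follows that $\norm{\phi-\chi\circ(\sigma\otimes\id)}\leq3\epsilon$.

Write $\mathcal{D}=\bigoplus_jM_{d_j}$, and let $\sigma_j:X\to M_{d_j}$ be the components of $\sigma$. The space $\mathcal{D}\mint Y$ is the $\ell^\infty$-sum of the spaces $M_{d_j}(Y)$. So the restriction of $\chi$ to it is given by functionals $\chi_j\in M_{d_j}(Y)^*$ with $\sum_j\norm{\chi_j}\leq1$. We have $M_d(Y)^*=M_d^*\projt Y^*$ isometrically (see \cite[Section 7.1]{ER2}). Hence $v=\sum_j(\sigma_j^*\otimes\id)(\chi_j)$ lies in the closed unit ball of $X^*\projt Y^*$, and $\Phi_{X,Y}(v)=\chi\circ(\sigma\otimes\id)$.
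\end{proof}

The next lemma is Grothendieck's duality argument, in the form that we need.

\begin{lemma}\label{duality}
Suppose that $X^*$ has the OAP and that $\Phi_{X,X^*}$ is a metric surjection. Then $X$ and $X^*$ have the CCAP.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{X,X^*}$. If $\Phi(v)=0$, then the image of $v$ in $X^*\mint X^{**}\subset CB(X,X^{**})$ is zero. So $v=0$, by Theorem \ref{ERthm} applied to $V=X^*$. Thus $\Phi$ is a surjective isometry.

The identity map of $X^{**}$ defines a functional of norm at most one on $X^*\projt X^{**}$, which sends $x^*\otimes x^{**}$ to $x^{**}(x^*)$. By means of $\Phi$ we regard it as an element of the unit ball of $(X\mint X^*)^{**}$. By Goldstine's theorem it is the $w^*$-limit of a net $T_i$ of finite rank complete contractions on $X$. This gives
\[
x^{**}(T_i^*x^*)\to x^{**}(x^*)\qquad\text{for all } x^*\in X^*,\ x^{**}\in X^{**}.
\]
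So $T_i^*x^*\to x^*$ weakly for all $x^*\in X^*$, and $T_ix\to x$ weakly for all $x\in X$. We now apply Mazur's theorem in the spaces $X^n\oplus(X^*)^n$. It provides a net of convex combinations of the $T_i$ which, together with their adjoints, converge to the identity pointwise in norm.
\end{proof}

\begin{coro}\label{positive}
Let $X$ be a subspace of a type I $C^*$-algebra. If $X^*$ has the RNP and the OAP, then $X$ and $X^*$ have the CCAP.
\end{coro}
\begin{proof}
Combine Proposition \ref{nuclear} and Lemma \ref{duality}.
\end{proof}

\begin{thm}\label{typeI}
For a $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is of type I.
\item[(ii)] $\Phi_{X,Y}$ is a metric surjection for every reflexive subspace $X$ of $A$ and every operator space $Y$.
\item[(iii)] Every reflexive subspace of $A$ with the OAP has the CCAP.
\item[(iv)] Every subspace of $A$ which is isometric to $\ell^2$ and has the OAP has the CBAP.
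\item[(v)] Every subspace of $A$ which is isometric to $\ell^2$ and has the CBAP has the CCAP.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) \ This follows from Proposition \ref{nuclear}, since $X^*$ is reflexive.

(ii)$\Rightarrow$(iii) \ If $X$ is reflexive and has the OAP, then $X^*$ has the OAP by Theorem \ref{ERthm}. So Lemma \ref{duality} applies.

(iii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(v) \ These hold because the CCAP implies the CBAP, and the CBAP implies the OAP.

(iv)$\Rightarrow$(i) and (v)$\Rightarrow$(i) \ Suppose that $A$ is not of type I. By Theorem \ref{Glimm} there is a $*$-homomorphism from a $C^*$-subalgebra of $A$ onto $\F$. Since $\F$ is separable and nuclear, the Choi-Effros lifting theorem \cite{CE} gives a completely positive and completely contractive right inverse $\F\to A$. This map has a completely contractive left inverse on its range, so it is a complete isometry. Hence $A$ contains completely isometric copies of the spaces of Theorem \ref{main} and Theorem \ref{values}. The first of these violates (iv), and the second, with $\lambda>1$, violates (v).
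\end{proof}

\end{document}
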